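\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title[Chow groups of Richardson varieties]
{Chow groups of Richardson varieties:\\ generators, relations and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\oX}{\mathring{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

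\begin{abstract}
We give generators and relations for the integral Chow groups, in every dimension, of any locally closed union of open Richardson varieties in a flag variety $G/P$. This includes all closed Richardson varieties. In type A the relations are alternating sums given by the Pieri rule; we find them by studying higher Chow groups of open Richardson varieties. We deduce that Richardson varieties in Grassmannians have free divisor class groups, but that torsion of every order occurs in their Chow groups. The ground field is arbitrary.
\end{abstract}

\maketitle

%%%%%%%%%%%%%
\section{Introduction}

Let $X=G/P$ be a flag variety of a split reductive group over a field $\KK$, stratified by the open Richardson varieties $\oX_u^v$. When $X$ is a Grassmannian, Levinson and Purbhoo \cite{LP} showed that each stratum has trivial divisor class group. Equivalently, the boundary divisors generate the class group of the closed Richardson variety $X_u^v$. We extend this to cycles of all dimensions and to all $G/P$, and we determine all the relations.

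\begin{theorem}\label{thm:main}
Let $Y\subseteq G/P$ be a locally closed union of open Richardson varieties. The Chow group $\CH_*(Y)$ is generated by the classes $[u,v]$ of the closures of the strata $\oX_u^v\subseteq Y$. The lattices $\calR_u^v$ defined in~\eqref{eqn:lattice}, one for each stratum of $Y$, form a complete set of relations. This presentation does not depend on $\KK$.
\end{theorem}

Here and below, a symbol $[u,v]$ is read as zero if it does not index a stratum of $Y$. The theorem of \cite{LP} is the case of divisors on a single stratum of a Grassmannian.

For every flag variety of type A we find the relations in closed form (Theorem~\ref{thm:pieri}). In $\Gr(d,n)$ the strata are indexed by pairs of partitions $\mu\subseteq\lambda$ inside the $d\times(n-d)$ rectangle. Say that the box in row $r$ and column $c$ lies on \emph{diagonal} $d-r+c$.

\begin{theorem}\label{thm:grass}
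In $\Gr(d,n)$, the following is a complete set of relations for $\CH_*(Y)$. For each stratum $\oX_\mu^\lambda\subseteq Y$, each $1\le i\le n$, and each $j$ larger than the number of boxes of $\lambda/\mu$ on diagonal $i$,
\begin{equation}\label{eqn:skew}
\sum_{\mu\subseteq\mu^+\subseteq\lambda^-\subseteq\lambda}(-1)^{|\mu^+/\mu|}\,[\mu^+,\lambda^-]=0\,.
\end{equation}
The sum is over pairs of a vertical strip $\mu^+/\mu$ and a horizontal strip $\lambda/\lambda^-$ with $j$ boxes in total, all lying on diagonals less than $i$.
\end{theorem}

For $j=1$, these amount to one relation for each connected component of $\lambda/\mu$. It equates the sum of the divisors given by the minimal boxes of that component with the sum of those given by its maximal boxes.

\begin{corollary}
The divisor class group of $X_\mu^\lambda$ is free. Its rank is the number of minimal boxes of $\lambda/\mu$, plus the number of maximal boxes, minus the number of components.
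\end{corollary}

One might hope for a combinatorial basis in every dimension. There is none.

\begin{theorem}\label{thm:torsion}
For every $q\ge2$, there is a closed Richardson variety in a Grassmannian whose Chow group $\CH_*$ contains an element of order $q$.
\end{theorem}

For a Schubert variety, the Chow groups are freely generated by Schubert classes. For open Richardson varieties in $G/B$, the Chow groups are known to vanish in positive codimension: see Hlavinka \cite{Hlavinka}, and \cite[Lemma~3.1]{GGZZ}, which uses a construction from \cite{Speyer}. Hlavinka deduces that the Chow groups of a projected Richardson variety are generated by its projected Richardson strata, and asks for a description of these groups. The main new content of Theorem~\ref{thm:main} is therefore the relations. Gonzales, Le and Lowen \cite{GLL} computed the Chow groups of toric Richardson varieties in Grassmannians. Buch \cite{Buch} computed $\CH_1$ and the Picard group of cominuscule Richardson varieties, and Anderson and Payne \cite{AP} studied the duality between these two groups in general. As noted in \cite{Buch}, even the divisor class group appeared to be unknown outside the Schubert and toric cases.

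We prove Theorem~\ref{thm:main} by comparing Brion's resolution of $X_u^v$ with a product of two Bott--Samelson varieties. To make the relations explicit, we view them as boundaries of higher Chow cycles on the strata. In the Grassmannian we compute all higher Chow groups of the strata (Theorem~\ref{thm:tower}), which strengthens \cite{LP} in a second direction. Other flag varieties of type A reduce to this case. Theorem~\ref{thm:torsion} then becomes a problem about modules over the ring of symmetric functions.

%%%%%%%%%%%%%
\section{Strata and resolutions}\label{sec:general}

Fix opposite Borel subgroups $B\subseteq P$ and $B^-$, meeting in a split torus $T$. The $T$-fixed points of $X$ are indexed by $W/W_P$, with its Bruhat order and length function $\ell$. Put $\oX^v=BvP/P$ and $\oX_u=B^-uP/P$, with closures $X^v$ and $X_u$. The intersection $\oX_u^v=\oX_u\cap\oX^v$ is transverse. It is non-empty exactly when $u\le v$, and is then irreducible of dimension $\ell(v)-\ell(u)$. Its closure $X_u^v=X_u\cap X^v$ is the union of the $\oX_{u'}^{v'}$ with $u\le u'\le v'\le v$. Let $\partial X_u^v=X_u^v\setminus\oX_u^v$, and
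\[
\calK_u^v=\ker\big(\CH_*(\partial X_u^v)\to\CH_*(X_u^v)\big)\,.
\]
Let $\calF$ be the free abelian group on the symbols $[u,v]$ for $u\le v$, and put $[u,v]=0$ for $u\not\le v$.

\begin{lemma}\label{lem:trivial}
For any scheme $S$ of finite type over $\KK$, the pullback $\CH_*(S)\to\CH_*(\oX_u^v\times S)$ is surjective. In particular, $\CH_*(\oX_u^v)=\ZZ$ for $u\le v$.
\end{lemma}

\begin{proof}
We use the product decomposition of Kazhdan and Lusztig \cite{KL}. Let $N$ be the intersection of $B$ with the $u$-conjugate of the unipotent radical of the parabolic opposite to $P$. The action map $N\times\oX_u\to X$ is an open embedding. Since $\oX^v$ is $N$-stable, its preimage is $N\times\oX_u^v$. Both $N$ and $\oX^v$ are affine spaces, so the lemma follows from homotopy invariance and the surjectivity of restriction to open subsets.
\end{proof}

Suppose $f:M'\to M$ is proper, and is an isomorphism over the complement of a closed subset $D$. By \cite[Example~1.8.1]{Fulton},
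\begin{equation}\label{eqn:descent}
\ker\big(\CH_*(D)\to\CH_*(M)\big)=f_*\ker\big(\CH_*(f^{-1}D)\to\CH_*(M')\big)\,.
\end{equation}

\begin{lemma}\label{lem:glue}
For each $u\le v$, choose elements of $\calF$, supported on the strata of $\partial X_u^v$, whose classes generate $\calK_u^v$. Let $Y$ be a locally closed union of strata. Then $\CH_*(Y)$ is generated by the strata of $Y$, and the elements chosen for these strata are a complete set of relations.
\end{lemma}

\begin{proof}
First suppose $Y$ is closed. Let $\oX_u^v$ be a stratum that is open in $Y$, with complement $Y'$. The map $\CH_*(Y')\to\CH_*(Y)$ has cokernel $\ZZ\cdot[u,v]$ by Lemma~\ref{lem:trivial}. Its kernel is the image of $\calK_u^v$, by~\eqref{eqn:descent} applied to $X_u^v\to Y$. The claim follows by induction on the number of strata. In general, $\CH_*(Y)$ is the cokernel of $\CH_*(\overline Y\setminus Y)\to\CH_*(\overline Y)$.
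\end{proof}

Let $\pi^v:Z^v\to X^v$ and $\pi_u:Z_u\to X_u$ be Bott--Samelson resolutions, for any choice of reduced words. They are equivariant for $B$ and $B^-$ respectively, and are isomorphisms over the open cells. Put $Z=Z_u\times Z^v$ and $\pi=\pi_u\times\pi^v:Z\to X\times X$. Let $\rho:\CH^*(Z)\to\calF$ be $\pi_*$ followed by the map $[X_{u'}\times X^{v'}]\mapsto[u',v']$. Define
\begin{equation}\label{eqn:lattice}
\delta=\sum_{w\in W/W_P}\pi^*[X^w\times X_w]\,,\qquad
\calR_u^v=\{\rho(\gamma)\mid\gamma\in\CH^*(Z),\ \gamma\delta=0\}\,.
\end{equation}
These objects are combinatorial \cite{Demazure}. The ring $\CH^*(Z)$ has a basis indexed by pairs of subwords, and its multiplication is determined by the Cartan matrix. The map $\pi_*$ sends a basis element to the corresponding Schubert class if both subwords are reduced words for minimal coset representatives, and to zero otherwise. The map $\pi^*$ is its adjoint. In particular, $\calR_u^v$ does not depend on $\KK$.

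Let $\iota:\tX\to Z$ be the preimage of the diagonal $\Delta:X\to X\times X$. This is Brion's resolution of $X_u^v$ \cite{Brion}. The Lie algebras of $B$ and $B^-$ span that of $G$, so $\pi$ is transverse to $\Delta$. Hence $\tX$ is smooth, its class is $\delta$, and the refined pullbacks $\iota^!$ and $\Delta^!$ agree. Let $\partial Z$ be the complement of the open cell $\oX_u\times\oX^v$ in $Z$, and let $\partial\tX=\tX\cap\partial Z$. Since $\partial Z$ is a union of cells, pushforward identifies $\CH_*(\partial Z)$ with $\CH^{>0}(Z)$.

\begin{lemma}\label{lem:resolution}\
\begin{enumerate}
\item[(i)] The maps $\iota^!:\CH_*(\partial Z)\to\CH_*(\partial\tX)$ and $\iota^*:\CH^*(Z)\to\CH^*(\tX)$ are surjective.
\item[(ii)] We have $\iota^*\gamma=0$ if and only if $\gamma\delta=0$.
\item[(iii)] For $\gamma\in\CH^{>0}(Z)$, the class $\pi_*\iota^!\gamma\in\CH_*(\partial X_u^v)$ is represented by $\rho(\gamma)$.
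\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\Delta^!$ commutes with proper pushforward and flat pullback \cite[Theorem~6.2]{Fulton}.

(i) By equivariance, the part of $Z$ over a cell $\oX_{u'}\times\oX^{v'}$ is a product $\oX_{u'}\times\oX^{v'}\times S$. It meets $\tX$ in $\oX_{u'}^{v'}\times S$. The map $\Delta^!$ carries the pullback of a class on $S$ to the pullback of the same class, so it is surjective on this part, by Lemma~\ref{lem:trivial}. Now add the cells one at a time, using the localization sequence.

(ii) As in \cite{AP}, we use the action of $T$ on the smooth projective variety $\tX$. There are finitely many fixed points, all rational, so $\tX$ has a Bia\l ynicki-Birula paving by affine spaces (see \cite{Brosnan} for arbitrary fields). Hence its intersection pairing is perfect. If $\gamma\delta=0$, then $\iota^*\gamma$ pairs to zero with the image of $\iota^*$, and so vanishes by~(i). The converse holds because $\gamma\delta=\iota_*\iota^*\gamma$.

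(iii) We have $\pi_*\iota^!\gamma=\Delta^!\pi_*\gamma$, where $\pi_*\gamma$ is a class on the complement of the open cell in $X_u\times X^v$. This complement is a union of cells, so the Schubert expansion of $\pi_*\gamma$ may be computed in $X\times X$. Finally, $\Delta^![X_{u'}\times X^{v'}]=[X_{u'}^{v'}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:resolution}(i), the kernel of $\CH_*(\partial\tX)\to\CH_*(\tX)$ is $\iota^!(\ker\iota^*)$. Its pushforward is $\calK_u^v$, by~\eqref{eqn:descent}. By (ii) and (iii), it follows that $\calK_u^v$ is the image of $\calR_u^v$. Now apply Lemma~\ref{lem:glue}.
\end{proof}

%%%%%%%%%%%%%
\section{Higher Chow groups in the Grassmannian}

We use standard properties of the higher Chow groups $\CH_*(M,l)$, for which we refer to \cite{Bloch1,Bloch2,MVW}. They are invariant under affine bundles, and $\CH^*(\KK,1)=\KK^\times$. A closed subset $D\subseteq M$ has a localization sequence
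\[
\cdots\to\CH_*(D,l)\to\CH_*(M,l)\to\CH_*(M\setminus D,l)\xrightarrow{\partial}\CH_*(D,l-1)\to\cdots,
\]
which is compatible with proper pushforward. In particular,
\begin{equation}\label{eqn:boundary}
\calK_u^v=\partial\,\CH^*(\oX_u^v,1)\,.
\end{equation}
For smooth $M$, this is the sequence of motivic cohomology with supports in $D$. It is therefore $\CH^*(M,*)$-linear, and natural for maps $f:M'\to M$ of smooth varieties with $f^{-1}D\subseteq D'$. The induced map $f^!$ on supports is the refined pullback of \cite{Fulton} when $l=0$. It is the ordinary pullback when $D$ and $D'=f^{-1}D$ are smooth of the same codimension.

From now on $G=\mathrm{GL}_n$, and $X$ is the variety of flags $V_1\subseteq\dots\subseteq V_m=\KK^n$ of some fixed dimensions, not necessarily distinct. Its fixed points are indexed by the rearrangements $w=w_1\cdots w_n$ of a word in the letters $1,\dots,m$: the flag of $w$ has $V_k=\langle\mathbf e_p\mid w_p\le k\rangle$. The length $\ell(w)$ is the number of inversions. Let $\KK^i=\langle\mathbf e_1,\dots,\mathbf e_i\rangle$, with coordinate projection $\pr_i:\KK^n\to\KK^i$, and put $r_{k,i}(w)=\#\{p\le i\mid w_p\le k\}$. Then $\oX_u^v$ is defined by
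\[
\dim(V_k\cap\KK^i)=r_{k,i}(v)\,,\qquad\dim\pr_iV_k=r_{k,i}(u)\qquad\text{for all }k,i\,.
\]

Consider the two-step flag variety of pairs $E\subseteq F\subseteq\KK^i$, of dimensions $r_{k,i}(v)$ and $r_{k,i}(u)$. Let $U_{k,i}$ be the open subset on which two Pl\"ucker coordinates are non-zero: that of $E$ indexed by $\{p\le i\mid v_p\le k\}$, and that of $F$ indexed by $\{p\le i\mid u_p\le k\}$. We have a morphism
\[
f_{k,i}:\oX_u^v\to U_{k,i}\,,\qquad V_\bullet\mapsto(V_k\cap\KK^i,\ \pr_iV_k)\,.
\]

For the rest of this section $X$ is a Grassmannian, so $m=2$. Fix $u\le v$, and write $a_i=r_{1,i}(v)$ and $b_i=r_{1,i}(u)$.

\begin{theorem}\label{thm:tower}
For each $i$ with $(u_i,v_i)=(2,1)$ there is a class $\tau_i\in\CH^{b_i-a_i+1}(\oX_u^v,1)$, pulled back along $f_{1,i}$, such that $\CH^*(\oX_u^v,*)$ is a free $\CH^*(\KK,*)$-module on the squarefree monomials in the $\tau_i$.
\end{theorem}

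The proof extends the usual computation for Stiefel varieties \cite{Williams}. Numerical counterparts of the theorem are known from parabolic Verma modules \cite{Shelton} and parabolic $R$-polynomials \cite{Brenti}.

\begin{proof}
Let $Y_i\subseteq U_{1,i}$ be the variety of pairs $E\subseteq F\subseteq\KK^i$ with $\dim(E\cap\KK^p)=a_p$ and $\dim\pr_pF=b_p$ for all $p\le i$. Thus $Y_0$ is a point and $Y_n=\oX_u^v$. Consider the map $Y_i\to Y_{i-1}$ sending $(E,F)$ to $(E',F')=(E\cap\KK^{i-1},\pr_{i-1}F)$, and the vector bundle $S=F'/E'$ on $Y_{i-1}$.

If $v_i=2$ then $E=E'$; otherwise $E=E'+\KK(\sigma+\mathbf e_i)$ for a unique $\sigma\in S$. If $u_i=1$ then $F=F'\oplus\KK\mathbf e_i$; otherwise $F$ is the graph over $F'$ of a unique $\phi\in S^*$. When both $\sigma$ and $\phi$ are present, the condition $E\subseteq F$ says that $\phi(\sigma)=1$. Therefore $Y_i$ is a vector bundle over $Y_{i-1}$ unless $(u_i,v_i)=(2,1)$. In that case it is an affine bundle over $S\setminus0$.

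Suppose we are in this last case, and put $a=a_{i-1}$ and $b=b_{i-1}=b_i$. Let $\St(b,a)$ be the variety of injective $b\times a$ matrices, and let $S_0$ be its cokernel bundle. On $U_{1,i}$, the bundles $E$ and $F$ are trivialized by the coordinates indexing the two Pl\"ucker conditions. The inclusion $E\subseteq F$ thus defines a map $U_{1,i}\to\St(b,a+1)$. Likewise we have a map $Y_{i-1}\to\St(b,a)$, which pulls $S_0$ back to $S$. Reducing the last column modulo the others makes $\St(b,a+1)$ an affine bundle over $S_0\setminus0$, compatibly with $Y_i\to S\setminus0$.

The top Chern class of $S_0$ vanishes, since $S_0$ is a quotient of trivial bundles. By localization along the zero section, some class in $\CH^{b-a}(S_0\setminus0,1)$ has boundary $1$. Its pullback to $S\setminus0$ also has boundary $1$, so the localization sequence for $S\setminus0$ splits. Writing $\tau_i$ for the pullback to $Y_i$, we obtain
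\[
\CH^*(Y_i,*)=\CH^*(Y_{i-1},*)\oplus\tau_i\,\CH^*(Y_{i-1},*)\,.
\]
The class $\tau_i$ comes from $\St(b,a+1)$, and hence from $U_{1,i}$. The theorem follows by induction on $i$.
\end{proof}

%%%%%%%%%%%%%
\section{Reduction to Grassmannians}

We return to an arbitrary flag variety of type A. The next result uses Deodhar's recursion \cite{Deodhar}. It was suggested by the role of bigrassmannian permutations in \cite{KMM}.

\begin{proposition}\label{prop:generate}
The group $\CH^*(\oX_u^v,1)$ is generated by the images of the maps $f_{k,i}^*$.
\end{proposition}

\begin{proof}
The projection $V_\bullet\mapsto V_k$ maps $\oX_u^v$ to an open Richardson variety in a Grassmannian. By Theorem~\ref{thm:tower}, it suffices to show that pullbacks along these projections generate. We use induction on $\ell(v)$; the case $\ell(v)=0$ is clear.

Choose a simple transposition $s$ with $sv<v$, and let $x(t)\in B$ be its root subgroup. Whenever $sw\le w$, there are maps
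\begin{align*}
\Aff^1\times\oX^{sw}&\to\oX^w, & (t,z)&\mapsto x(t)sz\,,\\
\Aff^1\times\oX_w&\to\oX_{sw}, & (t,z)&\mapsto sx(-t)z\,.
\end{align*}
They are isomorphisms if $sw<w$, and trivial $\Aff^1$-bundles if $sw=w$. Put
\[
M=\{(t,z)\in\Aff^1\times\oX^{sv}\mid x(t)sz\in\oX_u\}\cong\oX_u^v\,.
\]
Define $M^k$ by the same formula in the $k$th Grassmannian, where we still have $sv\le v$. Then $M^k$ has the same higher Chow groups as the corresponding open Richardson variety. So we must show that $\CH^*(M,1)$ is generated by pullbacks along the projections $M\to M^k$.

Suppose $su\le u$. By the second map above, $(t,z)\mapsto z$ is an isomorphism or a trivial $\Aff^1$-bundle $M\to\oX_{su}^{sv}$. The same holds for each $M^k$, and we are done by induction.

Suppose $su>u$, so that $su\ge u$ in each Grassmannian. Let $M_0\subset M$ be the subscheme $t=0$. For $t\ne0$ we have $x(t)s\in B^-x(1/t)$, so $(t,z)\mapsto(t,x(1/t)z)$ is an isomorphism
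\[
M\setminus M_0\cong\mathbb G_m\times\oX_u^{sv}\,.
\]
Moreover, $M_0=\oX^{sv}\cap s\oX_u$ is isomorphic to $\Aff^1\times\oX_{su}^{sv}$ via $(c,z)\mapsto x(c)z$. Thus $M_0$ is a smooth divisor, possibly empty, and the inclusion $\oX_{su}^{sv}\subseteq M_0$ induces an isomorphism on higher Chow groups. The same statements hold for $M^k$, except that $M_0^k$ has no factor $\Aff^1$ when $su=u$ in the $k$th Grassmannian. The isomorphisms for $t\neq0$, and the inclusions at $t=0$, commute with the projections.

Let $\alpha\in\CH^*(M,1)$, and write $\{t\}$ for the class of the unit $t$. By Lemma~\ref{lem:trivial},
\[
\CH^*(M\setminus M_0,1)=\CH^*(\oX_u^{sv},1)\oplus\ZZ\{t\}\,.
\]
By induction, the restriction of $\alpha$ is a sum of pullbacks of classes on the $M^k\setminus M_0^k$. Each of these classes extends to $M^k$ after we add a multiple of $\{t\}$, because $\CH_*(M_0^k)$ is generated by $\partial\{t\}$. After subtracting pullbacks, we may therefore assume that $\alpha$ restricts to a multiple of $\{t\}$.

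If $M_0$ is empty, then $su\not\le sv$. The same is then true in some Grassmannian, so some $M_0^k$ is empty, and $\{t\}$ is pulled back from $M^k$. If $M_0$ is non-empty, then $\partial\{t\}$ has infinite order. Hence $\alpha$ restricts to zero, and is pushed forward from a class on $M_0$. By induction, that class is a sum of pullbacks from the $M_0^k$. Since $M_0$ is the scheme-theoretic preimage of $M_0^k$, pushforward commutes with these pullbacks.
\end{proof}

%%%%%%%%%%%%%
\section{Pieri relations}

Suppose the words $w$ and $w'$ are rearrangements of each other. Working in the flag variety that they index, define
\[
C_k(w,w')=\int_{X_w^{w'}}c(V_k)\,,\qquad H_k(w,w')=\int_{X_w^{w'}}c(V_k)^{-1}\,,
\]
where $c$ is the total Chern class. The Pieri rule for flag varieties \cite{Sottile} gives these numbers explicitly: $H_k$ is $0$ or $1$, and $C_k$ is $0$ or $(-1)^{\ell(w')-\ell(w)}$. Write $w_{\le i}$ for the first $i$ letters of $w$, and $w_{>i}$ for the rest.

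\begin{theorem}\label{thm:pieri}
In type A, the following is a complete set of relations for $\CH_*(Y)$. For each stratum $\oX_u^v\subseteq Y$, all $k$ and $i$, and each $j>r_{k,i}(u)-r_{k,i}(v)$,
\begin{equation}\label{eqn:pieri}
\sum_{u',v'}C_k(u_{\le i},u'_{\le i})\,H_k(v'_{\le i},v_{\le i})\,[u',v']=0\,.
\end{equation}
The sum is over the strata of codimension $j$ in $X_u^v$ with $u'_{>i}=u_{>i}$ and $v'_{>i}=v_{>i}$.
\end{theorem}

In a Grassmannian, adding a box on diagonal $p$ exchanges the letters in positions $p$ and $p+1$, and $r_{1,i}(u)-r_{1,i}(v)$ counts the boxes of the skew shape on diagonal $i$. The classical Pieri rule then shows that Theorem~\ref{thm:grass} is a special case. (The relations with $k=m$ are empty, as $V_m$ is trivial.)

\begin{lemma}\label{lem:push}
Let $X'$ be the variety of flags in $\KK^i$ indexed by the rearrangements of $v_{\le i}$. For a suitable reduced word, the map $V_\bullet\mapsto V_\bullet\cap\KK^i$ on $\oX^v$ extends to a morphism $g:Z^v\to X'$. For $\gamma\in\CH^*(X')$, we have
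\[
\pi^v_*g^*\gamma=\sum_z\Big(\int_{X_z^{v_{\le i}}}\gamma\Big)\,[X^{z\,v_{>i}}]\,,
\]
where $z$ runs over the rearrangements of $v_{\le i}$. The analogous statement holds for $Z_u$ and the map $V_\bullet\mapsto\pr_iV_\bullet$.
\end{lemma}

\begin{proof}
Let $P'$ be the parabolic subgroup generated by $B$ and $\mathrm{GL}_i$. Let $v^0$ be obtained from $v$ by sorting its first $i$ letters into increasing order. Every flag in $\oX^{v^0}$ meets $\KK^i$ in the $B$-fixed flag $V^0\in X'$. Take a reduced word for $v$ consisting of one for $v_{\le i}$, of length $c$, followed by one for $v^0$. Then $[g_1,\dots,g_{\ell(v)}]\mapsto g_1\cdots g_cV^0$ is the required extension.

The orbit $P'v$ is the union of the cells $\oX^{z\,v_{>i}}$. Intersection with $\KK^i$ is a $P'$-equivariant map $P'v\to X'$, and the preimage of the cell indexed by $z$ is $\oX^{z\,v_{>i}}$. Let $\Omega\subseteq X\times X'$ be the closure of its graph. By equivariance, $\Omega\to X'$ is a locally trivial fibration with fibre $X^{v^0}$. The preimage in $\Omega$ of the Schubert variety indexed by $z$ is therefore integral, and it maps birationally onto $X^{z\,v_{>i}}$. Also, $Z^v$ maps birationally onto this preimage for $z=v_{\le i}$. Now expand the product of $\gamma$ with the Schubert class of $v_{\le i}$ in $X'$, pull back to $\Omega$, and push forward to $X$.

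For $Z_u$, replace $B$ by $B^-$ and sort into decreasing order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieri}]
Fix $u\le v$, $k$ and $i$. By Lemma~\ref{lem:glue}, equation~\eqref{eqn:boundary} and Proposition~\ref{prop:generate}, it suffices to show that the left sides of~\eqref{eqn:pieri} generate the subgroup $\partial f_{k,i}^*\CH^*(U_{k,i},1)$ of $\CH_*(\partial X_u^v)$.

Put $a=r_{k,i}(v)$ and $b=r_{k,i}(u)$. Let $Z'=\Gr(b,i)\times\Gr(a,i)$, with tautological bundles $F$ and $E$, and let $\kappa:\Phi\to Z'$ be the two-step flag variety $E\subseteq F$. Let $\partial Z'$ be the union of the zero loci of the two Pl\"ucker coordinates defining $U_{k,i}$, and let $\partial\Phi=\Phi\cap\partial Z'=\Phi\setminus U_{k,i}$. Since $\partial Z'$ is the complement of a big cell, $\CH_*(\partial Z')=\CH^{>0}(Z')$.

The map $\kappa^!:\CH_*(\partial Z')\to\CH_*(\partial\Phi)$ is surjective. Indeed, $\partial\Phi$ is a union of two Grassmann bundles over divisors in the factors of $Z'$. Their Chow groups are generated by pullbacks of cycles on these divisors, multiplied by polynomials in the Chern classes of $E$ and $F$.

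By the Grassmann bundle formula, the ideal $J=\ker\kappa^*$ is generated by the classes $\gamma_j=c_j(F-E)$ for $j>b-a$. If $\gamma\in J$ and $\gamma'\in\CH^{>0}(Z')$, then $\kappa^!(\gamma\gamma')=\kappa^*\gamma\cdot\kappa^!\gamma'=0$. It follows that
\[
\partial\,\CH^*(U_{k,i},1)=\ker\big(\CH_*(\partial\Phi)\to\CH_*(\Phi)\big)=\kappa^!J
\]
is generated, as a group, by the classes $\kappa^!\gamma_j$ for $j>b-a$.

Choose $Z=Z_u\times Z^v$ as in Lemma~\ref{lem:push}. We obtain a morphism $g:Z\to Z'$ with $g^{-1}(\partial Z')\subseteq\partial Z$. It maps $\tX$ to $\Phi$, because $E\subseteq V_k\cap\KK^i\subseteq\pr_iV_k\subseteq F$ on $\tX$, and it extends $f_{k,i}$. By naturality of localization, $\partial f_{k,i}^*\CH^*(U_{k,i},1)$ is generated by the classes
\[
\pi_*g^!\kappa^!\gamma_j=\pi_*\iota^!g^*\gamma_j\,,\qquad j>b-a\,.
\]
By Lemma~\ref{lem:resolution}(iii), these are represented by $\rho(g^*\gamma_j)$. Since $\gamma_j$ is the degree $j$ part of $c(F)c(E)^{-1}$, Lemma~\ref{lem:push} identifies $\rho(g^*\gamma_j)$ with the left side of~\eqref{eqn:pieri}.
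\end{proof}

%%%%%%%%%%%%%
\section{Torsion}

Let $\Lambda$ be the Hopf algebra of symmetric functions over $\ZZ$, with $e_j,h_j,p_j,m_\lambda,s_\lambda$ as in \cite{Macdonald}. All modules are graded. Tensor products are over $\ZZ$ unless marked otherwise, and $\Lambda$ acts on them through the coproduct. Classes in $\Ext$ are homogeneous, and we call their internal degree the \emph{weight}. We often use a standard fact about a Hopf algebra $H$: the module $H\otimes M$ is unchanged, up to isomorphism, if the action on $M$ is replaced by the trivial one. In particular it is free if $M$ is $\ZZ$-free.

Let $I_\nu\subseteq\Lambda$ be the ideal spanned by the $s_\kappa$ with $\kappa\supseteq\nu$.

\begin{lemma}\label{lem:thick}
Let $Q=\Lambda/I_{\nu_1}\otimes\dots\otimes\Lambda/I_{\nu_t}$, and let $l>t\ge1$. Every finitely generated subgroup of $\Tor^\Lambda_l(\ZZ,Q)$ embeds in $\CH_*(X_\mu^\lambda)$ for some Richardson variety $X_\mu^\lambda$ in a Grassmannian.
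\end{lemma}

\begin{proof}
Since $\Lambda/I_{(1)}=\ZZ$, we may add factors and assume $l=t+1$. Put $\nu_0=(1)$. If $M$ is $\ZZ$-free, then $\Lambda\otimes M$ is free, so $\Tor_{j+1}(\ZZ,\Lambda/I_\nu\otimes M)$ embeds in $\Tor_j(\ZZ,I_\nu\otimes M)$. Hence $\Tor_{t+1}(\ZZ,Q)$ embeds in
\begin{equation}\label{eqn:coinvariants}
\ZZ\otimes_\Lambda(I_{\nu_0}\otimes\dots\otimes I_{\nu_t})\,.
\end{equation}

Fix $c$, and take $D>c+\max_p|\nu_p|$ and $d>3tD+c$. The staircase with $t-1$ steps of size $D\times D$ has $t$ corners where a box can be added. Let $\mu$ be obtained by placing $\nu_1,\dots,\nu_t$ in these corners. Let $\lambda$ be the $d\times d$ square with one box removed, and consider $X_\mu^\lambda\subset\Gr(d,2d)$.

Its strata $[\mu^+,\lambda^-]$ of codimension at most $c$ correspond to tuples $\kappa_p\supseteq\nu_p$ with $\sum|\kappa_p/\nu_p|\le c$. Here $\kappa_1,\dots,\kappa_t$ are the partitions in the corners of $\mu^+$, and $\kappa_0$ is the complement of $\lambda^-$, rotated and transposed. Identify such a stratum with $(-1)^{|\kappa_0|}s_{\kappa_0}\otimes\dots\otimes s_{\kappa_t}$. The relations~\eqref{eqn:skew} with $i=2d$ then say that $e_j$ acts as zero for $j>0$.

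All boxes of the $\kappa_p$ lie on diagonals $i$ with $|i-d|<tD$. Each such diagonal contains more than $c$ boxes of $\lambda^-/\mu^+$, so it gives no relations in codimension at most $c$. For any other $i$, the relations in this range are empty or agree with those for $i=2d$. Thus the part of $\CH_*(X_\mu^\lambda)$ of codimension at most $c$ is the part of~\eqref{eqn:coinvariants} of degree at most $c+\sum|\nu_p|$. Take $c$ large.
\end{proof}

We will take the $\nu_p$ to be hooks. Define
\begin{gather*}
A_a=\Lambda/(e_j\mid j>a)\,,\qquad A'_b=\Lambda/(h_j\mid j>b)\,,\\
C_{a,b}=A_a\otimes_\Lambda A'_b\,,\qquad R_{a,b}=\Lambda/I_{(b+1,1^a)}\,.
\end{gather*}
The ring $C_{a,b}$ is the Chow ring of $\Gr(a,a+b)$. The Schur bases give an exact sequence of $\ZZ$-free modules
\begin{equation}\label{eqn:MV}
0\to R_{a,b}\to A_a\oplus A'_b\to C_{a,b}\to0\,.
\end{equation}
In particular $R_{a,b}$ is Noetherian. Being graded, it is a finitely generated ring.

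Fix $q\ge2$, and put $a=2q+1$, $N=2a$, $C=C_{a,a}$ and $R=R_{1,q-1}$. Let $J\subset\Lambda$ be the span of the $m_\lambda$ with $\lambda_1\ge N$. It is the orthogonal complement of the Hopf subalgebra $\ZZ[h_1,\dots,h_{N-1}]$, so $\Gamma=\Lambda/J$ is a Hopf algebra.

Call $\xi\in\Ext_\Lambda(M',M)$ a \emph{$q$-class} if it maps to zero in $\Ext_\Lambda(M',M\otimes\QQ)$, and every integer that kills $\xi$ is divisible by $q$.

\begin{lemma}\label{lem:class}
The group $\Ext^q_\Lambda(\Gamma,R)$ contains a $q$-class.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the subring spanned by the $m_\alpha$ whose parts are all at least $N$. If the parts of $\beta$ are less than $N$, then $m_\alpha m_\beta$ is $m_{\alpha\cup\beta}$ plus terms with fewer parts. So these $m_\beta$ are a basis of $\Lambda$ over $\Lambda'$, and $\Gamma=\Lambda\otimes_{\Lambda'}\ZZ$. Hence $\Ext_\Lambda(\Gamma,-)=\Ext_{\Lambda'}(\ZZ,-)$. Note that $\Lambda'\otimes\QQ=\QQ[p_N,p_{N+1},\dots]$. For $0\le j<N$, the degree $N+j$ part of $\Lambda'$ is $\ZZ p_{N+j}$, so there is a class $\theta_j\in\Ext^1_{\Lambda'}(\ZZ,\ZZ)$ dual to $p_{N+j}$.

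Write $A_1=\ZZ[x]$ and $C_{1,q-1}=\ZZ[x]/(x^q)$, where $h_j$ and $p_j$ map to $x^j$. Identify $A'_{q-1}$ with the symmetric polynomials in $y_1,\dots,y_{q-1}$, via $h_j\mapsto(-1)^je_j(y)$ and $p_j\mapsto-p_j(y)$. As $x^{q-1}$ spans a trivial submodule of $C_{1,q-1}$, we have a class
\[
\eta=x^{q-1}\theta_1\cdots\theta_{q-1}\in\Ext^{q-1}_{\Lambda'}(\ZZ,C_{1,q-1})\,.
\]
Let $\xi\in\Ext^q_{\Lambda'}(\ZZ,R)$ be its image under the connecting map of~\eqref{eqn:MV}.

We first show that $\xi$ vanishes rationally. Over $\QQ$, $\Ext$ is computed by the Koszul complex of possibly infinite sums of exterior monomials in $\theta_0,\theta_1,\dots$. Its differential is multiplication by $\sum_jp_{N+j}\theta_j$. Put $\alpha(z)=\sum_{j\ge0}z^j\theta_j$. With coefficients in $A_1$ the differential is $x^N\alpha(x)$, so every multiple of $\alpha(x)$ is a cocycle. With coefficients in $A'_{q-1}$ it is $-\sum_iy_i^N\alpha(y_i)$, so
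\[
\omega=\frac{\alpha(y_1)\cdots\alpha(y_{q-1})}{\prod_{i<j}(y_j-y_i)}
\]
is a cocycle. The coefficients of $\omega$ are the Schur polynomials in $y$. Only the $e_j(y)$ survive in $C_{1,q-1}$, where $\omega$ becomes
\[
\sum_{j=0}^{q-1}(-x)^{q-1-j}\,\theta_0\cdots\widehat{\theta_j}\cdots\theta_{q-1}\,.
\]
Modulo $\alpha(x)$ we may substitute $\theta_0=-\sum_{j=1}^{q-1}x^j\theta_j$, and each of the $q$ terms becomes $(-1)^{q-1}\eta$. Therefore $\eta$ lifts rationally to a cocycle with coefficients in $A_1\oplus A'_{q-1}$, as required.

Next, restrict $\xi$ to the polynomial subring $\ZZ[p_N,\dots,p_{N+q-1}]$. Its $\Ext^q(\ZZ,R)$ is $R/(p_N,\dots,p_{N+q-1})$, and $\xi$ becomes the class of $\pm(x^{N+q-1},0)$. If $k\xi=0$, we can therefore write
\[
k\,(x^{N+q-1},0)=\sum_{j=0}^{q-1}f_j\,p_{N+j}
\]
in $R$, with $f_j\in\Lambda$ of degree $q-1-j$. Let $f(z)=\sum f_jz^j$, with coefficients taken in $A'_{q-1}$. The second coordinate gives $\sum_iy_i^Nf(y_i)=0$. Each $f(y_i)$ has degree $q-1<N$, so no two summands share a monomial, and $f(y_i)=0$ for all $i$. Hence $f(z)=c\prod_i(z-y_i)$, where $c=f_{q-1}\in\ZZ$. The map $\Lambda\to A'_{q-1}$ is injective in degrees less than $q$, so $f_j=c\,h_{q-1-j}$. The first coordinate now gives $k=cq$.
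\end{proof}

\begin{lemma}\label{lem:finite}
For some $r$, the group $\Ext^q_\Lambda(\ZZ,C^{\otimes r}\otimes R)$ contains a $q$-class.
\end{lemma}

\begin{proof}
Let $w$ be the weight of the class in Lemma~\ref{lem:class}. We claim that for $M=R$ or $R\otimes\QQ$, the groups $\Ext^*_\Lambda(\Gamma_{>d},M)$ vanish in weight $w$ when $d$ is large. This vanishing is clear for modules $M$ that are bounded above in degree. If $f\in J$ is a homogeneous non-zero-divisor on $M$, then $f$ acts as zero on $\Ext^*(\Gamma_{>d},M)$, so this group embeds in $\Ext^*(\Gamma_{>d},M/fM)$. The elements $m_{(N^j)}=e_j(x_1^N,\dots,x_b^N)$, for $1\le j\le b$, form a regular sequence on $A_b$ with bounded quotient. So the vanishing holds for $A_b$, and by the antipode for $A'_b$. The same reasoning applies over $\QQ$, and the claim follows from~\eqref{eqn:MV}. Consequently our class lifts to a $q$-class in $\Ext^q_\Lambda(\Gamma/\Gamma_{>d},R)$, for some $d\ge1$.

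We next factor the quotient map $\Gamma\to\Gamma/\Gamma_{>d}$ through a module $C^{\otimes r}$. By the Jacobi--Trudi formula, the Schur functions of shapes inside the $a\times a$ square lie in $\ZZ[h_1,\dots,h_{N-1}]$. They generate this ring: for each $j<N$ the square contains a hook of size $j$, whose Schur function is $\pm h_j$ plus a polynomial in $h_1,\dots,h_{j-1}$. Dually, $C$ is a $\Gamma$-module, and the map from $\Gamma$ to $M=C^{\otimes d}$ is a split injection of abelian groups in degrees at most $d$.

Discard all degrees above $d$ for the moment. The cokernel $M'$ of $\Gamma\to M$ is $\ZZ$-free and lies in positive degrees, so $M'^{\otimes(d+1)}=0$. Hence $M^{\otimes(d+1)}$ has a filtration with quotients $M'^{\otimes j}\otimes\Gamma\otimes M^{\otimes(d-j)}$, for $0\le j\le d$. These are truncations of free $\Gamma$-modules, so they are projective among truncated $\Gamma$-modules. It follows that $M^{\otimes(d+1)}$ is the truncation of a free module, with $1$ as a basis element. For $r=d(d+1)$, this gives the factorization
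\[
\Gamma\to C^{\otimes r}\to\Gamma/\Gamma_{>d}\,.
\]

Pulling back along the second map gives a class in $\Ext^q_\Lambda(C^{\otimes r},R)$. It vanishes rationally, and it restricts to the original class on $\Gamma$, so it is a $q$-class. Finally, the antipode acts on $C$, so by Poincar\'e duality $C$ is isomorphic to its dual module, up to a shift. Thus $\Ext_\Lambda(C^{\otimes r},-)\cong\Ext_\Lambda(\ZZ,C^{\otimes r}\otimes-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $Q=R_{a,a}^{\otimes r}\otimes R$, with $r$ as in Lemma~\ref{lem:finite}. By~\eqref{eqn:MV}, $Q$ is resolved by the complex $[A_a\oplus A'_a\to C]^{\otimes r}\otimes R$. Its last term is $C^{\otimes r}\otimes R$, so we obtain a map
\begin{equation}\label{eqn:edge}
\Ext^q_\Lambda(\ZZ,C^{\otimes r}\otimes R)\to\Ext^{q+r}_\Lambda(\ZZ,Q)\,,
\end{equation}
compatible with rational coefficients. This map is injective provided that, for each $s\ge1$, the functor $\Ext^{q+s-1}_\Lambda(\ZZ,-)$ vanishes on the term in position $r-s$.

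That term is a sum of modules of the form $A_a^{\otimes c}\otimes M$ or $(A'_a)^{\otimes c}\otimes M$, with $c\ge s/2$. The ring $A_a^{\otimes c}$ is free over the Hopf subalgebra $\ZZ[e_1,\dots,e_{ac}]$. So $e_1,\dots,e_{ac}$ is a regular sequence on a module of the first kind. Likewise $h_1,\dots,h_{ac}$ is regular on one of the second kind. Thus $\Ext^j_\Lambda(\ZZ,-)$ vanishes on these modules for $j<ac$. Since $ac\ge s(2q+1)/2>q+s-1$, the map~\eqref{eqn:edge} is injective, and $\Ext^*_\Lambda(\ZZ,Q)$ contains a $q$-class $\xi$.

The ring $Q$ is Noetherian, so there is an $L$ such that every $e_j$ maps into the ideal $(e_1,\dots,e_L)Q$. Let $H$ be the total Koszul homology of $e_1,\dots,e_L$ on $Q$. After a change of basis, the Koszul complex of $e_1,e_2,\dots$ on $Q$ is the finite Koszul complex tensored with an exterior algebra on cycles $\zeta_{L+1},\zeta_{L+2},\dots$. Therefore
\[
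\Tor^\Lambda_*(\ZZ,Q)\cong H\otimes\textstyle\bigwedge(\zeta_{L+1},\zeta_{L+2},\dots)\,,
\]
and $H$ embeds in $\Tor^\Lambda_l(\ZZ,Q)$ for every $l\ge L$.

The finite Koszul complex is self-dual. So each weight space of $\Ext^{q+r}_\Lambda(\ZZ,Q)$ is a direct product of graded pieces of $H$, and likewise for $Q\otimes\QQ$ and $H\otimes\QQ$. It follows that every component of $\xi$ is a torsion element of $H$. The torsion subgroup of $H$ has finite exponent, since $H$ is a Noetherian $Q$-module. This exponent kills $\xi$, and so is divisible by $q$. Hence $H$ contains an element of order $q$, and Lemma~\ref{lem:thick} completes the proof.
\end{proof}

%%%%%%%%%%%%%
\section{Remarks}

The same method presents the Chow groups of projected Richardson varieties, and in particular of positroid varieties. By \cite[\S3]{KLS}, these are stratified by isomorphic images of open Richardson varieties in $G/B$, and each class $[u,v]$ pushes forward to zero or to the class of the closure of a stratum. By~\eqref{eqn:descent} and the proof of Lemma~\ref{lem:glue}, the pushforwards of the lattices $\calR_u^v$ of these strata are a complete set of relations. In type A one can push forward~\eqref{eqn:pieri} instead.

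We have worked over a field, whereas \cite{LP} also treats $\ZZ$. The open embedding in Lemma~\ref{lem:trivial} is defined over $\ZZ$, so the class group of $\oX_u^v$ over $\ZZ$ is trivial for every $G/P$.

Two questions remain. Outside type A, we obtain $\calR_u^v$ from the kernel of an explicit integer matrix, and we do not know a closed formula for its generators. Also, the shapes in the proof of Theorem~\ref{thm:torsion} are very large, and we do not know the smallest Richardson variety in a Grassmannian with torsion in its Chow groups.

\end{document}
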